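\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\weyl}{\mathbf{w}}
\newcommand{\dual}{^{\vee}}
\newcommand{\sperp}{^{\perp}}
\newcommand{\intf}[1]{\langle #1\rangle}
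\newcommand{\set}[2]{\{\,#1\mid #2\,\}}

\begin{document}

\title[The seventeen embeddings by hand]
{The seventeen embeddings of the Enriques lattice,\\ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandhorst and Shimada showed by computer that the Enriques lattice, with its
form doubled, has exactly $17$ primitive embeddings into the even unimodular
lattice of signature $(1,25)$, and that $16$ of them induce tessellations by
chambers with finitely many walls, related to one another by reflections.
We prove both theorems by hand. The embeddings correspond to the orbits of words
of order $2$ and norm $4$ in the glue codes of the Niemeier lattices, and their
invariants can be read off from these words.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Many questions on automorphisms of $K3$ and Enriques surfaces are questions on
hyperbolic lattices. For $n\equiv 2\bmod 8$, we write $L_n$ for the even
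unimodular lattice of signature $(1,n-1)$, and we write $L(m)$ for a lattice $L$
with its form multiplied by $m$. In \emph{Borcherds' method}~\cite{Bor1,Bor2},
one places the N\'eron--Severi lattice of a $K3$ surface inside $L_{26}$, whose
reflection group is known from the work of Conway~\cite{Conway}. If the $K3$
surface covers an Enriques surface, then its N\'eron--Severi lattice contains
$L_{10}(2)$ primitively. This led Brandhorst and Shimada~\cite{BS} to two
theorems on the primitive embeddings of $L_{10}(2)$ into $L_{26}$, which they
established by machine computation and applied in~\cite{BS2}. We give short
proofs of both theorems that need no computer.

Two primitive embeddings of $L_{10}(2)$ into $L_{26}$ are called
\emph{equivalent} if one is obtained from the other by composing with an isometry
of $L_{10}$ and an isometry of $L_{26}$. The first theorem is the classification.

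\begin{theorem}\label{thm:seventeen}
The primitive embeddings $\iota\colon L_{10}(2)\hookrightarrow L_{26}$ fall into
exactly $17$ equivalence classes, with the invariants shown in
Table~\ref{table:seventeen}.
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cclll}
\texttt{No.}&\texttt{name}&\texttt{rt}&\texttt{m4}&\texttt{og}\\
\hline
1&\texttt{12A}&D_{8}&1376& 2^{29}\cdot 3^{7}\cdot 5^{3}\cdot 7^{2}\\
2&\texttt{12B}&A_{7}&1824& 2^{23}\cdot 3^{6}\cdot 5^{2}\cdot 7^{2}\\
3&\texttt{20A}&D_{4}+D_{5}&1760& 2^{25}\cdot 3^{7}\cdot 5^{2}\cdot 7\\
4&\texttt{20B}&2D_{4}&1888& 2^{29}\cdot 3^{4}\cdot 5\cdot 7\\
5&\texttt{20C}&10A_{1}+D_{6}&1632& 2^{28}\cdot 3^{6}\cdot 5^{3}\cdot 7\\
6&\texttt{20D}&A_{3}+A_{4}&2016& 2^{16}\cdot 3^{6}\cdot 5^{3}\cdot 7\\
7&\texttt{20E}&5A_{1}+A_{5}&1952& 2^{20}\cdot 3^{7}\cdot 5^{3}\\
8&\texttt{20F}&2A_{3}&2080& 2^{23}\cdot 3^{4}\cdot 5^{2}\\
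9&\texttt{40A}&4A_{1}+2A_{3}&2016& 2^{25}\cdot 3^{5}\cdot 5\\
10&\texttt{40B}&8A_{1}+2D_{4}&1760& 2^{30}\cdot 3^{6}\cdot 5\cdot 7\\
11&\texttt{40C}&6A_{1}+A_{3}&2080& 2^{20}\cdot 3^{5}\cdot 5\cdot 7\\
12&\texttt{40D}&12A_{1}+D_{4}&1888& 2^{28}\cdot 3^{5}\cdot 5^{2}\\
13&\texttt{40E}&2A_{1}+2A_{2}&2144& 2^{16}\cdot 3^{6}\cdot 5^{2}\\
14&\texttt{96A}&8A_{1}&2144& 2^{28}\cdot 3^{3}\\
15&\texttt{96B}&16A_{1}&2016& 2^{31}\cdot 3^{5}\\
16&\texttt{96C}&4A_{1}&2208& 2^{22}\cdot 3^{5}\\
17&\texttt{infty}&\emptyset&2272& 2^{26}\cdot 3^{2}\cdot 5\cdot 7
\end{array}
\]
\caption{The equivalence classes}\label{table:seventeen}
\end{table}

\noindent
{\bf Explanation of Table~\ref{table:seventeen}.}
The names are those of~\cite{BS}. The last three columns describe the orthogonal
complement $R_\iota$ of the image of $\iota$, a negative-definite lattice of
rank~$16$. Its $(-2)$-vectors form a root system of type \texttt{rt}, it has
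\texttt{m4} vectors of norm $-4$, and its orthogonal group has order \texttt{og}.

\medskip
The second theorem concerns chambers. For an even hyperbolic lattice $L$, let
$\RRR(L)$ be its set of $(-2)$-vectors, and let $\PPP(L)$ be one of the two
components of $\set{x\in L\otimes\R}{\intf{x,x}>0}$. A vector $r\in\RRR(L)$ gives
a hyperplane $(r)\sperp$ of $\PPP(L)$ and a reflection
$s_r\colon x\mapsto x+\intf{x,r}r$. The \emph{chambers} of a locally finite family
of hyperplanes are the closures in $\PPP(L)$ of the connected components of the
complement of their union. A \emph{wall} of a chamber $D$ is an intersection
$w=D\cap H$ with a member $H$ of the family such that $w$ has non-empty interior
in $H$. The other chamber containing $w$ is said to be \emph{adjacent} to $D$
across $w$.

\begin{definition}
A \emph{Conway chamber} is a chamber of the family of all $(r)\sperp$ with
$r\in\RRR(L_{26})$. Given a primitive embedding
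$\iota\colon L_{10}(2)\hookrightarrow L_{26}$, choose the cones so that $\iota$
maps $\PPP(L_{10})$ into $\PPP(L_{26})$. Let $\FFF_\iota$ consist of those
preimages in $\PPP(L_{10})$ of the hyperplanes $(r)\sperp$, $r\in\RRR(L_{26})$,
that are neither empty nor all of $\PPP(L_{10})$. The chambers of $\FFF_\iota$ are
the \emph{induced chambers}.
\end{definition}

\begin{theorem}\label{thm:simple}
Let $\iota\colon L_{10}(2)\hookrightarrow L_{26}$ be any primitive embedding, and
let $D$ be an induced chamber.
\begin{enumerate}[\rm (1)]
\item Every wall of $D$ has the form $D\cap(r)\sperp$ with $r\in\RRR(L_{10})$. For
such an $r$, the reflection $s_r$ preserves $\FFF_\iota$, and it maps $D$ to the
induced chamber adjacent to $D$ across this wall.
\item Unless $\iota$ is of type $\mathtt{infty}$, the chamber $D$ has only finitely
many walls.
\end{enumerate}
\end{theorem}

Any two chambers are joined by a chain of adjacent ones, so we obtain:

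\begin{corollary}
The tessellation by induced chambers is simple; that is, the isometries of $L_{10}$
preserving $\PPP(L_{10})$ and $\FFF_\iota$ permute these chambers transitively.
\end{corollary}

In~\cite{BS}, the lattices $R_\iota$ are found by a random walk in a graph of
Kneser neighbors. Isometry tests and orthogonal groups are computed by machine, and
the mass formula certifies that the list is complete. For the second theorem, a Weyl
vector and all walls of a chamber are then computed for each of $16$ embeddings, and
an isometry of $L_{26}$ is found for each wall. The type \texttt{infty} is left out
of that theorem; Shimada~\cite{Shimada2026} has since studied its chambers, again
by computer. The further numerical data on the chambers tabulated in~\cite{BS},
such as their volumes, are not part of the two theorems and are not treated here.

Our proof of Theorem~\ref{thm:seventeen} realizes $R_\iota\dual(-2)$ as the
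orthogonal complement of eight mutually orthogonal roots in a Niemeier lattice. The
main point is that the primitivity condition on these roots says exactly that their
half-sum is a minuscule weight (Lemma~\ref{lem:minuscule}). Consequently the eight
roots are determined, up to the Weyl group, by a single word of the glue code
(Proposition~\ref{prop:words}), and the $17$ classes can be read off from the table
of Niemeier lattices. That table, for which Venkov gave a proof by
hand~\cite[Chapter~18]{CS}, is the only enumeration of a definite genus that we
quote. The proof of Theorem~\ref{thm:simple} has no cases: $s_r$ is the restriction
of a product of two commuting reflections of $L_{26}$.

Several ideas come from earlier work. Studying a genus through orthogonal
complements in Niemeier lattices is the method of Kneser and
Nishiyama~\cite{Nishiyama}. The closest precedents are in the theory of vertex
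operator algebras. H\"ohn~\cite{Hoehn} listed the orbits of cyclic subgroups of the
glue codes, attached lattices to them by an explicit recipe, and observed that the
outcome matches Schellekens' list. Our $17$ words and the $17$ lattices
$R_\iota(-1)$ occur in his tables. Lam and Miyamoto~\cite{LM} explained his
observation by orbifold constructions. For the lattices that come from holomorphic
vertex operator algebras, they show that the rescaled dual is a fixed sublattice of
a Niemeier lattice and determine its complement. Thus the correspondence between
words and lattices is not ours. What we supply is an elementary proof that it is a
bijection onto the whole genus, which also yields the invariants; no result
of~\cite{BS,Hoehn,LM} is used. In the proof of Theorem~\ref{thm:simple}, the product
of two reflections is the usual folding of a root system by an involution, applied
to Enriques surfaces for instance in~\cite{AEGS}, and the finiteness argument is the
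standard one in Borcherds' method~\cite{Bor2,Shimada2015,BS}.

\medskip
\noindent
{\bf Notation.}
As in~\cite{BS}, we put $\bS:=L_{10}(2)$, and $\intf{\,,\,}_{10}$ is the form of
$L_{10}$ on the same $\Z$-module. The \emph{norm} of $x$ is $\intf{x,x}$. Root
lattices and Niemeier lattices are \emph{positive}-definite, and a \emph{root} of a
positive-definite lattice is a vector of norm $2$. We put $\beta_k:=2^k\,k!$, and we
use the conventions $A_0=\emptyset$, $D_2=2A_1$ and $D_3=A_3$.

\section{Proof of Theorems~\ref{thm:seventeen}~and~\ref{thm:simple}}\label{sec:proof}

\subsection{Discriminant form}\label{subsec:disc}
For an even lattice $L$, let $A(L):=L\dual/L$, and let
$q(L)\colon A(L)\to\Q/2\Z$ be the form given by the norm. We use the gluing theorem
in the following form.

\begin{proposition}[Nikulin {\cite[\S\S1.5--1.6]{Nikulin}}]\label{prop:glue}
Let $T$ and $M$ be even lattices. The even unimodular overlattices of $T\oplus M$ in
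which $T$ and $M$ are primitive correspond bijectively to the isomorphisms
$\phi\colon q(T)\to -q(M)$, by
\[
L_\phi:=\set{t+m\in T\dual\oplus M\dual}{\phi(t+T)=m+M}.
\]
A pair of isometries $T\to T'$ and $M\to M'$ maps $L_\phi$ onto $L_{\phi'}$ if and
only if the induced maps of discriminant groups carry $\phi$ to $\phi'$. \qed
\end{proposition}

We say that an even lattice $L$ is \emph{of level $2$} if all vectors of $L\dual$
have integral norm. Then $2\intf{x,y}\in\Z$ for $x,y\in L\dual$. Hence
$2L\dual\subset L$, and $q(L)=-q(L)$ is a quadratic form over $\F_2$ with the
non-degenerate polar form $b(x,y)=2\intf{x,y}\bmod 2$. We need two classical facts
about such lattices.
\begin{enumerate}[\rm (a)]
\item If the signature $(t_+,t_-)$ of $L$ satisfies $t_+\equiv t_-\bmod 8$, then
$q(L)$ has Arf invariant $0$ by Milgram's formula~\cite[Appendix~4]{MH}. So $q(L)$
is determined up to isomorphism by $|A(L)|$.
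\item If $\dim A(L)\ge 6$, then $\OG(q(L))$ is generated by the transvections
$x\mapsto x+b(x,y)y$ with $q(L)(y)=1$ (Dieudonn\'e; see~\cite[Chapter~11]{Taylor}).
\end{enumerate}

Let $\GGG_a$ be the set of isomorphism classes of positive-definite even lattices of
rank $16$, level $2$ and determinant $2^a$. The operation $L\mapsto L\dual(2)$ maps
$\GGG_a$ to $\GGG_{16-a}$ and is its own inverse. It does not change the orthogonal
group.

\begin{lemma}\label{lem:reduction}
The map $\iota\mapsto R_\iota(-1)$ is a bijection from the set of equivalence classes
of primitive embeddings onto $\GGG_{10}$. Hence $\iota\mapsto R_\iota\dual(-2)$ is a
bijection onto $\GGG_6$.
\end{lemma}

This is also the first step of~\cite{BS}. The surjectivity on which it rests goes
back to Barth and Peters~\cite{BP}, and we include a proof.

\begin{proof}
We have $\bS\dual=\frac12\bS$. So $\bS$ is of level $2$, and $q(\bS)$ is the form
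$\frac12\intf{u,u}_{10}\bmod 2$ on $L_{10}/2L_{10}$. We claim that every class on
which this form is $1$ contains a $(-2)$-vector of $L_{10}$. Write vectors of
$L_{10}$ as $u=(x,y,\lambda)\in\Z^2\oplus E_8$, with
$\frac12\intf{u,u}_{10}=xy-\frac12\intf{\lambda,\lambda}$, and suppose that this
number is odd. If $x$ is odd, then $u$ is congruent modulo $2$ to the $(-2)$-vector
$(1,\frac12\intf{\lambda,\lambda}-1,\lambda)$. The case where $y$ is odd is
symmetric. If $x$ and $y$ are even, then $u$ is congruent to $(0,0,\alpha)$ for a
root $\alpha$, because the $120$ pairs of roots of $E_8$ represent the $120$ classes
of $E_8/2E_8$ on which $\frac12\intf{\lambda,\lambda}$ is odd.

By the claim, every transvection in (b) is induced by a reflection of $L_{10}$.
Hence $\OG(\bS)\to\OG(q(\bS))$ is surjective. Now Proposition~\ref{prop:glue} gives
$R_\iota(-1)\in\GGG_{10}$. Conversely, for $R\in\GGG_{10}$ there is an isomorphism
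$\phi\colon q(\bS)\to-q(R(-1))$ by (a), and $L_\phi\cong L_{26}$. Two choices of
$\phi$ differ by an isometry of $\bS$, so they give equivalent embeddings.
\end{proof}

\subsection{The Kneser--Nishiyama method}\label{subsec:nikulin}
Let $F=\{a_1,\dots,a_8\}$ be a set of mutually orthogonal vectors of norm $2$. We put
\[
v_F:=\tfrac12(a_1+\dots+a_8),\qquad K_F:=\Z a_1+\dots+\Z a_8+\Z v_F .
\]
The even lattice $K_F$ is known as the \emph{Nikulin lattice}. Its determinant is
$2^6$, and its only roots are the $\pm a_i$. The dual lattice consists of the vectors
$\frac12\sum n_ia_i$ with $n_i\in\Z$ and $\sum n_i$ even, and such a vector has the
integral norm $\frac12\sum n_i^2$. Thus $K_F$ is of level $2$. By
$I\mapsto\frac12\sum_{a\in I}a$, the group $A(K_F)$ is identified with the group of
subsets $I\subset F$ of even size modulo complementation, and
\[
q(K_F)(I)=|I|/2\bmod 2,\qquad b(I,J)=|I\cap J|\bmod 2 .
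\]
The classes of value $1$ are the $28$ pairs, and the other non-zero classes are
represented by subsets of size $4$. The transvection defined by a pair is the
transposition of its two elements. Since the symmetric group $\Sym(F)$ acts
faithfully on the pairs, (b) shows that
\begin{equation}\label{eq:S8}
\Sym(F)\longrightarrow\OG(q(K_F))\quad\text{is an isomorphism.}
\end{equation}

\begin{definition}
Let $N$ be a Niemeier lattice, that is, a positive-definite even unimodular lattice
of rank $24$. A \emph{Nikulin frame} of $N$ is a set $F$ of eight mutually orthogonal
roots such that $K_F$ is a primitive sublattice of $N$. We denote by $\OG(N,F)$ the
stabilizer of the set $F$ in $\OG(N)$.
\end{definition}

\begin{lemma}\label{lem:frames}
The map $(N,F)\mapsto F\sperp$ is a bijection from the set of isomorphism classes of
Niemeier lattices with a Nikulin frame onto $\GGG_6$. Moreover, restriction gives an
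isomorphism $\OG(N,F)\cong\OG(F\sperp)$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:glue} with $T=K_F$. It shows that $F\sperp\in\GGG_6$,
and by (a) every member of $\GGG_6$ occurs. Given an isometry
$F\sperp\to (F')\sperp$, there is by~\eqref{eq:S8} exactly one bijection $F\to F'$
that extends it to an isometry $N\to N'$.
\end{proof}

For a vector $v$, let $\Delta(v)$ denote the set of roots $\alpha$ with
$\intf{v,\alpha}=1$.

\begin{lemma}\label{lem:minuscule}
Let $F$ be a set of eight mutually orthogonal roots of a Niemeier lattice $N$ such
that $v_F\in N$, and put $M:=F\sperp$.
\begin{enumerate}[\rm (1)]
\item The set $F$ is a Nikulin frame if and only if $|\intf{v_F,\alpha}|\le1$ for
every root $\alpha$ of~$N$.
\item In this case, the orthogonal projection $N\to M\dual$ maps
$\Delta(v_F)\setminus F$ bijectively onto the set of roots of $M\dual(2)$.
\end{enumerate}
\end{lemma}

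\begin{proof}
If $K_F$ is not primitive, then $N$ contains a non-zero class of $A(K_F)$ of value
$0$. So $N$ contains the half-sum $\alpha$ of four elements of $F$, which is a root
with $\intf{v_F,\alpha}=2$.

Suppose that $K_F$ is primitive. We have $\intf{v_F,\pm a_i}=\pm1$. Any other root
$\alpha$ lies outside $K_F\otimes\Q$, so its projection to $K_F\dual$ has norm less
than $2$. This projection is therefore $0$ or $\frac12(\pm a_i\pm a_j)$ with
$i\ne j$, which proves (1). We also see that $\Delta(v_F)\setminus F$ consists of
the vectors of $N$ of the form $\frac12(a_i+a_j)+m$, where $i\ne j$ and
$m\in M\dual$ has norm $1$. Conversely, every $m\in M\dual$ of norm $1$ is glued to a
class of $A(K_F)$ of value $1$, that is, to exactly one pair $\{a_i,a_j\}$. This
proves (2).
\end{proof}

\subsection{Minuscule vectors and glue words}\label{subsec:words}
Let $Q$ be a root lattice with Weyl group $W=W(Q)$. We call $v\in Q\dual$
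\emph{minuscule} if $|\intf{v,\alpha}|\le 1$ for all roots $\alpha$ of $Q$; the zero
vector is allowed. The group $W$ acts trivially on $A(Q)$, and each class $c\in A(Q)$
contains exactly one $W$-orbit of minuscule
vectors~\cite[Chapter~VIII, \S7.3]{Bourbaki}. These are the shortest vectors of $c$,
and we denote their norm by $\nu(c)$. The classes of an irreducible root lattice are
labeled $[0],[1],\dots$ as in~\cite[Chapter~4]{CS}. The labels add cyclically, except
for $D_{2k}$, where they form a Klein four-group.

A \emph{frame} of a minuscule vector $v$ is a set of mutually orthogonal roots with
sum $2v$. A frame has $2\intf{v,v}$ elements, and they all belong to $\Delta(v)$.

\begin{lemma}\label{lem:local}
Let $X$ be an irreducible root lattice, let $c\in A(X)$ satisfy $2c=0$, and let
$v\in c$ be minuscule. Then $v$ has a frame $F$, and the stabilizer $W_v$ of $v$ in
$W(X)$ permutes the frames of $v$ transitively. The stabilizer of $F$ in $W(X)$ has
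order $\mu(X,c)$, and the projection of $\Delta(v)\setminus F$ to $F\sperp\otimes\Q$,
with the form doubled, is a root system of type $\rho(X,c)$, where $\mu$ and $\rho$
are given in Table~\ref{table:local}.
\end{lemma}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lllllll}
X&c&\nu(c)&W_v&\text{frames}&\mu(X,c)&\rho(X,c)\\
\hline
\text{any}&[0]&0&W(X)&1&|W(X)|&\emptyset\\
A_{2k-1}&[k]&k/2&\Sym_k\times\Sym_k&k!&k!&A_{k-1}\\
D_{2k}&[1],[3]&k/2&\Sym_{2k}&(2k)!/\beta_k&\beta_k&D_k\\
D_n&[2]&1&W(D_{n-1})&n-1&\beta_{n-2}&(n-2)A_1\\
E_7&[1]&3/2&W(E_6)&45&1152&D_4
\end{array}
\]
\caption{Frames in irreducible root lattices}\label{table:local}
\end{table}

\begin{proof}
The table lists all classes with $2c=0$, and for $c=0$ the only frame is empty. The
stabilizer of a frame fixes $v$. So, once transitivity is known, $\mu$ is $|W_v|$
divided by the number of frames. Below, the $e_i$ and $f_i$ are orthonormal vectors.

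For $A_{2k-1}$, take $v=\frac12\sum_{i=1}^k(e_i-f_i)$, so that
$\Delta(v)=\{e_i-f_j\}$. The frames are the sets $\{e_i-f_{\pi(i)}\}$ with
$\pi\in\Sym_k$, and they form one orbit. For $F=\{e_i-f_i\}$, the projections are the
$u_i-u_j$ with $i\ne j$, where $u_i=\frac12(e_i+f_i)$.

For $D_{2k}$, the classes $[1]$ and $[3]$ are exchanged by an isometry, so we may
take $v=\frac12\sum_{i=1}^k(e_i+f_i)$. Then $\Delta(v)$ consists of the sums of two
distinct basis vectors. The frames correspond to the partitions of the basis into
pairs, and they form one orbit. For $F=\{e_i+f_i\}$, the projections are the
$\pm u_i\pm u_j$ with $i\ne j$, where $u_i=\frac12(e_i-f_i)$.

For the class $[2]$ of $D_n$, take $v=e_1$, so that
$\Delta(v)=\set{e_1\pm e_j}{j\ge2}$. The frames are the $n-1$ sets
$\{e_1+e_j,e_1-e_j\}$, and they form one orbit. For $j=2$, the projections are
$\pm e_3,\dots,\pm e_n$.

For $E_7$, the group $W_v=W(E_6)$ has order $51840$ and is transitive on the $27$
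roots in $\Delta(v)$. If $a\in\Delta(v)$, then $v-a/2$ is a minuscule vector of norm
$1$ for $a\sperp\cong D_6$. By the preceding case, $a$ lies in five frames of $v$,
and these are conjugate under $W_v$. Hence there are $27\cdot5/3=45$ frames, and they
form one orbit. Finally, $E_7$ is obtained from
$\Z a_1\oplus\Z a_2\oplus\Z a_3\oplus D_4$, where the $a_i$ are roots, by gluing the
three vectors $\frac12(a_i+a_j)$ to the three non-zero classes of $A(D_4)$. In this
model $v=\frac12(a_1+a_2+a_3)$ is minuscule, with the frame $\{a_1,a_2,a_3\}$. The
projections are the $24$ vectors of norm $1$ in $D_4\dual$, and
$D_4\dual(2)\cong D_4$.
\end{proof}

Now let $N$ be a Niemeier lattice that has roots. They generate a sublattice
$Q=X_1\oplus\dots\oplus X_s$ of rank $24$, where the $X_i$ are irreducible. The
subgroup $\CCC:=N/Q$ of $A(Q)$ is the \emph{glue code}, and its elements are written
as words $c=[c_1\dots c_s]$ with $c_i\in A(X_i)$. The group $G:=\OG(N)/W(Q)$ acts on
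$\CCC$, and $G_c$ denotes the stabilizer of $c$. We call $c\in\CCC$
\emph{admissible} if
\[
2c=0\qquad\text{and}\qquad \nu(c)=\nu(c_1)+\dots+\nu(c_s)=4 .
\]

\begin{proposition}\label{prop:words}
The map $F\mapsto c:=v_F+Q$ induces a bijection from the set of $\OG(N)$-orbits of
Nikulin frames onto the set of $G$-orbits of admissible words. The root system of
$R:=(F\sperp)\dual(2)$ has type $\rho(X_1,c_1)+\dots+\rho(X_s,c_s)$, and
\[
|\OG(R)|=|G_c|\cdot\mu(X_1,c_1)\cdots\mu(X_s,c_s).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minuscule}(1), the Nikulin frames of $N$ are exactly the frames of
the minuscule vectors of norm $4$ in $N$. In particular $v_F+Q$ is admissible.
Minuscule vectors, their frames and the group $W=W(Q)$ all decompose according to the
components $X_i$. An admissible word $c$ contains one $W$-orbit of minuscule vectors,
so by Lemma~\ref{lem:local} the Nikulin frames with $v_F\in c$ exist and form one
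$W$-orbit. This gives the bijection. It also shows that $\OG(N,F)\to G_c$ is
surjective. The kernel is the stabilizer of $F$ in $W$, of order
$\prod\mu(X_i,c_i)$, and $\OG(N,F)\cong\OG(R)$ by Lemma~\ref{lem:frames}. Finally,
the projection to $F\sperp\otimes\Q$ maps each $X_i\otimes\Q$ into itself, so the
root system of $R$ is given by Lemmas~\ref{lem:minuscule}(2) and~\ref{lem:local}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:seventeen}}\label{subsec:proof17}
By Lemmas~\ref{lem:reduction} and~\ref{lem:frames} and
Proposition~\ref{prop:words}, the equivalence classes of embeddings $\iota$
correspond bijectively to the pairs consisting of a Niemeier lattice with roots and
a $G$-orbit of admissible words, and $R_\iota(-1)$ is the lattice $R$ of
Proposition~\ref{prop:words}.

There are $23$ Niemeier lattices with roots, and each is determined by
$Q$~\cite{Niemeier}. For the eight types $3E_8$, $4E_6$, $A_{24}$, $2A_{12}$, $3A_8$,
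$4A_6$, $6A_4$ and $12A_2$, the group $A(Q)$ has odd order, and no word is
admissible. For the other $15$, the first three columns of Table~\ref{table:codes}
are taken from~\cite[Table~16.1 and Chapter~18]{CS}. Here parentheses stand for all
cyclic shifts, $G_2$ is the group of permutations of the components $X_i$ induced by
$G$, and $G_1$ is the kernel of $G\to G_2$. The last two columns list all words of
order $2$. They are found by adding the generators, and their norms are given by
Table~\ref{table:local}.

\begin{table}[ht]
{\footnotesize
\[
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{lllll}
Q&\text{generators of }\CCC&|G_1|\cdot|G_2|&\text{admissible words}&\nu>4\\
\hline
D_{24}&[1]&1\cdot1&&[1]\\
D_{16}+E_8&[10]&1\cdot1&[10]&\\
2D_{12}&[(12)]&1\cdot2&[(12)]&[33]\\
A_{17}+E_7&[31]&2\cdot1&&[91]\\
D_{10}+2E_7&[110],[301]&1\cdot2&[110],[301];\ \ [211]&\\
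A_{15}+D_9&[21]&2\cdot1&[80]&\\
3D_8&[(122)]&1\cdot6&[(122)];\ \ [(033)]&[111]\\
A_{11}+D_7+E_6&[111]&2\cdot1&[620]&\\
2A_9+D_6&[240],[501],[053]&2\cdot2&[501],[053]&[552]\\
4D_6&\text{even permutations}&1\cdot24&\text{the $12$ generators};&[1111],\\
&\text{of }[0123]&&[2222]&[3333]\\
2A_7+2D_5&[1112],[1721]&2\cdot4&[4400];\ \ [4022],[0422]&\\
4A_5+D_4&[2(024)0],[33001],&2\cdot24&[33001],[30302],[30033],&[33330]\\
&[30302],[30033]&&[00331],[03032],[03303]&\\
\hline
6D_4&\text{hexacode}&3\cdot720&\text{$45$ words of weight $4$}&\text{weight }6\\
8A_3&[3(2001011)]&2\cdot1344&\text{$14$ words of weight $4$}&\text{weight }8\\
24A_1&\text{Golay code}&1\cdot|M_{24}|&\text{$759$ octads}&\text{weight}>8
\end{array}
\]
}
\caption{Glue codes and their words of order $2$}\label{table:codes}
\end{table}

We claim that the orbits are the groups of words separated by semicolons. For each of
the first twelve lattices, the order of $G_2$ shows that $G$ induces every
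permutation of isomorphic components, and the table shows that an admissible word is
determined by the sequence $(\nu(c_1),\dots,\nu(c_s))$. Hence two admissible words
are conjugate if and only if their sequences differ by a permutation of isomorphic
components. This proves the claim for these lattices.

For $6D_4$, each set of four coordinates supports exactly three words of the
hexacode. They are permuted by the scalars $\F_4^\times=G_1$, and $G_2=\Sym_6$
permutes the supports transitively. For $8A_3$, the words with $2c=0$ are the doubles
of the words of the extended Hamming code. Since $G_2$ has order $1344$, it is the
full automorphism group $\mathrm{AGL}_3(\F_2)$ of this code, and it is transitive on
the $14$ words of weight $4$, the affine planes of $\F_2^3$. For $24A_1$, the Mathieu
group $M_{24}$, of order $759\cdot322560$, is transitive on the octads. The claim
follows.

Thus there are exactly $17$ orbits. Table~\ref{table:orbits} gives a word $c$ in each
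of them, together with the factors in the formula of Proposition~\ref{prop:words};
the order $|G_c|$ is $|G_1|\cdot|G_2|$ divided by the size of the orbit. Recall that
$|W(A_n)|=(n+1)!$ and $|W(D_n)|=\beta_n/2$, and that $W(E_6)$, $W(E_7)$, $W(E_8)$
have orders $2^7\cdot3^4\cdot5$, $\;2^{10}\cdot3^4\cdot5\cdot7$,
$\;2^{14}\cdot3^5\cdot5^2\cdot7$. Proposition~\ref{prop:words} now gives the columns
\texttt{rt} and \texttt{og} of Table~\ref{table:seventeen}.

\begin{table}[ht]
{\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llllrl}
\texttt{name}&Q&c&\sum\rho(X_i,c_i)&|G_c|&\prod\mu(X_i,c_i)\\
\hline
\texttt{12A}&D_{16}+E_8&[10]&D_8&1&\beta_8\,|W(E_8)|\\
\texttt{12B}&A_{15}+D_9&[80]&A_7&2&8!\,|W(D_9)|\\
\texttt{20A}&D_{10}+2E_7&[110]&D_5+D_4&1&\beta_5\cdot1152\,|W(E_7)|\\
\texttt{20B}&3D_8&[033]&2D_4&2&|W(D_8)|\,\beta_4^2\\
\texttt{20C}&2D_{12}&[12]&D_6+10A_1&1&\beta_6\,\beta_{10}\\
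\texttt{20D}&2A_9+D_6&[501]&A_4+A_3&2&5!\cdot10!\,\beta_3\\
\texttt{20E}&A_{11}+D_7+E_6&[620]&A_5+5A_1&2&6!\,\beta_5\,|W(E_6)|\\
\texttt{20F}&2A_7+2D_5&[4400]&2A_3&8&(4!)^2\,|W(D_5)|^2\\
\texttt{40A}&4D_6&[0123]&2A_3+4A_1&2&|W(D_6)|\,\beta_3^2\,\beta_4\\
\texttt{40B}&D_{10}+2E_7&[211]&8A_1+2D_4&2&\beta_8\cdot1152^2\\
\texttt{40C}&2A_7+2D_5&[4022]&A_3+6A_1&4&4!\cdot8!\,\beta_3^2\\
\texttt{40D}&3D_8&[122]&D_4+12A_1&2&\beta_4\,\beta_6^2\\
\texttt{40E}&4A_5+D_4&[33001]&2A_2+2A_1&8&(3!)^2(6!)^2\,\beta_2\\
\texttt{96A}&6D_4&\text{weight }4&8A_1&48&\beta_2^4\,|W(D_4)|^2\\
\texttt{96B}&4D_6&[2222]&16A_1&24&\beta_4^4\\
\texttt{96C}&8A_3&\text{weight }4&4A_1&192&(2!)^4(4!)^4\\
\texttt{infty}&24A_1&\text{octad}&\emptyset&322560&(2!)^{16}
\end{array}
\]
}
\caption{Orbits of admissible words}\label{table:orbits}
\end{table}

It remains to determine \texttt{m4}. For $R\in\GGG_{10}$, let $m_j(R)$ be the number
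of vectors of norm $j$. The theta series $\sum_j m_{2j}(R)\,t^j$, where
$t=e^{2\pi i\tau}$, is a modular form of weight $8$ for
$\Gamma_0(2)$~\cite[Chapter~3]{Ebeling}. Its value at the cusp $\infty$ is $1$, and by
Poisson summation its value at the other cusp $0$ depends only on $\det R$. The space
of cusp forms of weight $8$ for $\Gamma_0(2)$ is spanned by
$\eta(\tau)^8\eta(2\tau)^8=t-8t^2+\cdots$ (see~\cite[\S3.2]{DS}). Hence
$m_4(R)+8m_2(R)$ is constant on $\GGG_{10}$. The lattice $D_8\oplus E_8(2)$ belongs to
$\GGG_{10}$, and it has $m_2=112$ and $m_4=16+2^4\binom84+240=1376$. Therefore
\[
m_4(R)=2272-8\,m_2(R),
\]
and the column \texttt{m4} follows from the column \texttt{rt}. \qed

\begin{example}
The glue code of $A_{11}+D_7+E_6$ is cyclic of order $12$, generated by $[111]$. Its
only word of order $2$ is $6\cdot[111]=[620]$, with $\nu=3+1+0=4$. By
Table~\ref{table:local}, the corresponding lattice $R$ has the root system
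$A_5+5A_1$, with $40$ roots. Hence $m_4(R)=2272-320=1952$, and
$|\OG(R)|=2\cdot720\cdot3840\cdot51840=2^{20}\cdot3^7\cdot5^3$. This is the embedding
\texttt{20E}.
\end{example}

\subsection{Conway theory}\label{subsec:conway}
We use the following description of the Conway chambers.

\begin{theorem}[Conway~\cite{Conway}]\label{thm:conway}
For every Conway chamber $C$, there is a primitive vector $\weyl\in L_{26}$ of norm
$0$ such that $\weyl\sperp/\Z\weyl$ is the negative-definite Leech lattice and
\[
C=\set{x\in\PPP(L_{26})}{\intf{x,\alpha}\ge0\ \text{for all $\alpha\in\RRR(L_{26})$
with $\intf{\weyl,\alpha}=1$}}.
\]
In particular, no $(-2)$-vector of $L_{26}$ is orthogonal to $\weyl$. \qed
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:simple}}\label{subsec:proofsimple}
We regard $\bS$ as a sublattice of $L_{26}$ by $\iota$, and $\intf{\,,\,}$ is now the
form of $L_{26}$. We write $x\in L_{26}$ as $x_{\bS}+x_R$ with $x_{\bS}\in\bS\dual$
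and $x_R\in R_\iota\dual$.

A vector $\alpha\in\RRR(L_{26})$ gives a member of $\FFF_\iota$ if and only if
$\alpha_{\bS}$ has negative norm. Suppose that this holds. We have $\alpha_R\ne0$,
since $\bS$ is primitive and all its norms are divisible by $4$. So the norms of
$\alpha_{\bS}$ and $\alpha_R$ are negative, and their sum is $-2$. They are integers
because $\bS$ is of level $2$. Hence
\begin{equation}\label{eq:minusone}
\intf{\alpha_{\bS},\alpha_{\bS}}=\intf{\alpha_R,\alpha_R}=-1 .
\end{equation}
Put $r:=2\alpha_{\bS}\in2\bS\dual=\bS$. Then $\intf{r,r}_{10}=-2$, and the member of
$\FFF_\iota$ given by $\alpha$ is $(r)\sperp$. By~\eqref{eq:minusone}, the vector
\[
\alpha':=r-\alpha=\alpha_{\bS}-\alpha_R\in L_{26}
\]
is a $(-2)$-vector orthogonal to $\alpha$. For $x\in\bS$, we have
$\intf{x,\alpha}=\intf{x,\alpha'}=\intf{x,r}_{10}$. Hence the isometry
$s_\alpha s_{\alpha'}$ of $L_{26}$ sends $x$ to
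\[
x+\intf{x,\alpha}\alpha+\intf{x,\alpha'}\alpha'=x+\intf{x,r}_{10}\,r .
\]
Thus the reflection $s_r$ of $L_{10}$ extends to an isometry of $L_{26}$, and
therefore it preserves $\FFF_\iota$. If $D\cap(r)\sperp$ is a wall of $D$, then $s_r$
fixes this wall pointwise and maps $D$ to an induced chamber on the other side of
$(r)\sperp$, which must be the adjacent one. Since a wall determines its
$(-2)$-vector up to sign, (1) is proved.

For (2), choose a point $x\in D$ on no member of $\FFF_\iota$, and a Conway chamber
$C$ containing $x$. Then $D=C\cap\PPP(L_{10})$. Indeed, each
$\alpha\in\RRR(L_{26})$ with $\intf{x,\alpha}\ge0$ either vanishes on $\bS$ or is
positive on the interior of $D$, so $D\subset C$. Conversely, no member of
$\FFF_\iota$ strictly separates $x$ from a point of $C\cap\PPP(L_{10})$.

Let $\weyl$ be the vector attached to $C$ by Theorem~\ref{thm:conway}. Then $D$ is cut
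out of $\PPP(L_{10})$ by the inequalities $\intf{y,\alpha_{\bS}}\ge0$, where
$\alpha\in\RRR(L_{26})$ and $\intf{\weyl,\alpha}=1$. If $\alpha_{\bS}$ has
non-negative norm, the inequality holds on all of $\PPP(L_{10})$ and can be dropped.
The other $\alpha$ satisfy~\eqref{eq:minusone}. As $R_\iota$ is definite, there are
only finitely many possibilities for $\alpha_R$, and hence for
\[
\intf{\weyl_{\bS},\alpha_{\bS}}=1-\intf{\weyl_R,\alpha_R}.
\]
Suppose that $\iota$ is not of type \texttt{infty}. By Theorem~\ref{thm:seventeen},
the lattice $R_\iota$ contains a $(-2)$-vector. This vector is not orthogonal to
$\weyl$, so $\weyl_R\ne0$ and
\[
\intf{\weyl_{\bS},\weyl_{\bS}}=-\intf{\weyl_R,\weyl_R}>0 .
\]
The orthogonal complement of $\weyl_{\bS}$ in $\bS\otimes\R$ is therefore
negative-definite, so only finitely many vectors of $\bS\dual$ have norm $-1$ and a
given product with $\weyl_{\bS}$. Thus $D$ is defined by finitely many inequalities,
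and it has finitely many walls. \qed

\end{document}
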